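\documentclass[a4paper,12pt]{article}
\usepackage[top=3cm, bottom=4cm, left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{On the number of touching pairs \\ in two grounded families of disjoint curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ red and $n$ blue planar curves such that curves of the same color are disjoint. Keszegh and P\'alv\"olgyi showed that $\Omega(n^{4/3})$ pairs can touch, and that a conjecture on 0--1 matrices would give a matching upper bound for doubly-grounded families. We prove this upper bound unconditionally, improving on $O(n^{3/2})$. In fact, the touching graphs of these families are exactly the incidence graphs of points and pseudo-lines. More generally, $n$ curves with no $k$ pairwise crossing members have $O_k(t^{2/3}n^{4/3})$ touching pairs if each curve has an endpoint in one of $t$ faces of the arrangement.
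\end{abstract}

\medskip

\textbf{Keywords:}
Combinatorial geometry, Touching curves, Grounded curves, Incidences

\section{Introduction}

The theorem of Szemer\'edi and Trotter \cite{szt} states that $m$ points and $n$ lines in the plane have $O(m^{2/3}n^{2/3}+m+n)$ incidences, and this is tight for all $m$ and $n$. Straightness plays no role in the upper bound: it also holds for pseudo-lines \cite{cegsw,szekely}. For curves that may meet many times, incidences can be arbitrary, but tangencies still obey nontrivial bounds. These bounds are much less well understood.

By a \emph{curve} we mean a Jordan arc. Our families of curves are finite and in general position: two curves have finitely many common points, no point lies on three curves, and no curve passes through an endpoint of another. A common point of two curves is a \emph{crossing point} if the four branches leaving it belong alternately to the two curves, and a \emph{tangency} otherwise. Two curves \emph{cross} if they have a crossing point. They \emph{touch} if they meet but do not cross. It is customary to require that touching curves have just one common point. Our upper bounds do not need this, and our construction satisfies it.

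Without further assumptions there can be quadratically many touching pairs, even among graphs of functions \cite{ffpp}. One way to prevent this is to limit the number of common points of two curves; see Ackerman and Keszegh \cite{ak} for recent results. Another is to forbid many of the crossings. A \emph{red--blue family} consists of pairwise disjoint red curves and pairwise disjoint blue curves. A red and a blue curve may meet any number of times.

The problem of counting touching pairs in red--blue families goes back to Ben-Dan and Pinchasi, and was studied by Pach, Suk and Treml \cite{pst}. For $n$ curves, the work of Marcus and Tardos \cite{mt} on intersection-reverse sequences gives the bound $O(n^{3/2}\log n)$. The tight estimate for such sequences by Janzer, Janzer, Methuku and Tardos \cite{jjmt} improves this to $O(n^{3/2})$. The answer is $O(n)$ if any two curves meet at most once \cite{akp}, and $\Theta(n\log n)$ for $x$-monotone curves \cite{kp}. Keszegh and P\'alv\"olgyi \cite{kp} found that in general there can be $\Omega(n^{4/3})$ touching pairs.

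Their example has an additional property. A red--blue family is \emph{doubly-grounded} if it lies in a closed disk, each curve meets the boundary circle only in one of its endpoints, called its \emph{root}, and the red and the blue roots lie in two disjoint arcs of the circle. (In \cite{kp}, the two arcs are drawn as the sides of a strip.) This leads to the question that we address.

\begin{problem}\label{prob}
Does every doubly-grounded family of $n$ red and $n$ blue curves have $O(n^{4/3})$ touching pairs?
\end{problem}

Keszegh and P\'alv\"olgyi showed that the 0--1 matrix of the touching pairs of such a family avoids certain cycles of length six. The answer would therefore be positive if a conjectured bound for matrices without these cycles were true; that question comes from the work of Pach and Tardos \cite{pt} on positive orthogonal cycles. We know of no unconditional bound better than the general $O(n^{3/2})$.

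\subsection{Our contribution}

The \emph{faces} of a family $\cC$ are the components of the complement of its union. Every endpoint is on the boundary of exactly one face, and we say that it is \emph{in} that face. Let $t_{\cC}$ be the least number of faces that together contain at least one endpoint of every curve. Our main result needs no colors.

\begin{thm}\label{thm:main}
Fix $k\ge 3$, and let $\cC$ be a family of $n$ curves, no $k$ of which pairwise cross. Then $\cC$ has $O_k\bigl(t_{\cC}^{2/3}n^{4/3}\bigr)$ touching pairs.
\end{thm}

A red--blue family has no three pairwise crossing curves, and a doubly-grounded one has $t_{\cC}=1$. So Problem~\ref{prob} has a positive answer:

\begin{coroll}\label{cor}
The maximum number of touching pairs in a doubly-grounded family of $n$ red and $n$ blue curves is $\Theta(n^{4/3})$.
\end{coroll}

The agreement with the Szemer\'edi--Trotter bound has a structural reason. By \emph{pseudo-lines} we mean graphs of continuous functions on a common compact interval, with distinct left endpoints, such that any two have at most one common point and cross there. The \emph{touching graph} of a red--blue family is the bipartite graph formed by its touching pairs.

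\begin{thm}\label{thm:char}
A bipartite graph is the touching graph of a doubly-grounded family of $m$ red and $n$ blue curves if and only if it is the incidence graph of $m$ points with distinct $x$-coordinates and $n$ pseudo-lines. In particular, the maximum number of touching pairs in such a family is $\Theta(m^{2/3}n^{2/3}+m+n)$.
\end{thm}

Theorem~\ref{thm:main} is tight when $t_{\cC}$ is bounded, and for red--blue families it improves on $O(n^{3/2})$ whenever $t_{\cC}=o(n^{1/4})$. We do not settle the case of arbitrary red--blue families, where the answer remains between $n^{4/3}$ and $n^{3/2}$. We also do not prove the conjecture on matrices.

Our plan comes from Gy\"orgyi, Hujter and Kisfaludi-Bak \cite{ghk}. They studied curves that pairwise meet exactly once, and proved that there are $O(t^2n)$ touchings if all endpoints lie in $t$ faces. Their idea is that curves ending in the same face can be given a common end at no cost. The curves then fall into a few bundles, the touchings between two bundles have a rigid structure, and it remains to sum over the pairs of bundles.

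In \cite{ghk} the rigid structure is a quasi-grid, which exists because two curves meet only once. Our curves can wind around each other arbitrarily, so we look for rigidity in a matrix that records whether each pair crosses, touches or is disjoint. It is essential to keep the crossing pairs, as well as the touching ones. A single $2\times 2$ pattern is then forbidden, and this allows us to turn the rows into points and the columns into pseudo-lines.

Several ingredients are borrowed. The forbidden pattern is a qualitative form of the familiar Monge property of paths in a disk. Representing matrices by pseudo-lines is an idea of Pach and Tardos \cite{pt}, and our version is close to the representation of ABA-free hypergraphs in \cite{aba}. The rerouting used for the ``if'' part of Theorem~\ref{thm:char} follows the construction of \cite{kp}.

\section{Proof of the main theorem}\label{sec:main}

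We derive Theorem~\ref{thm:main} from a lemma on two bundles of curves. The facts about matrices that it relies on are proved in Sections~\ref{sec:matrices} and~\ref{sec:wires}.

The union of a family is a finite plane graph, so after a homeomorphism we may assume that the curves are polygonal. A tangency can be \emph{removed} by pushing one of the two curves slightly, inside a small disk. This changes no other common point of any two curves. We work on the sphere obtained by adding a point at infinity. A curve is \emph{rooted on} a closed disk $D$ if one of its endpoints is on the boundary of $D$ and the rest of the curve avoids $D$.

\begin{lemma}\label{lem:key}
Let $D$ and $D'$ be closed disks that are disjoint or equal. Let $\cR\cup\cB$ be a red--blue family with $m$ red curves rooted on $D$ and $n$ blue curves rooted on $D'$, which avoid $D\cup D'$ except at their roots. The number of touching pairs is
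\begin{enumerate}
\item $O(m^{2/3}n^{2/3}+m+n)$ if $D\ne D'$;
\item $O\bigl((m+n)^{4/3}\bigr)$ if $D=D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, Lemma~\ref{lem:annulus} gives a \emph{quasi-Monge matrix} (Definition~\ref{defn:qm}) with at most $2m$ rows and $n$ columns, which has at least as many zeros as there are touching pairs. By Lemma~\ref{lem:zeros}, it has $O(m^{2/3}n^{2/3}+m+n)$ zeros.

In the second case the curves lie in the closed disk complementary to $D$. Let $g(N)$ be the largest number of touching pairs in such a family of $N$ curves. Cut the boundary circle into two arcs containing $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ roots. The red curves of either arc and the blue curves of the other form a doubly-grounded family. By Lemmas~\ref{lem:disk} and~\ref{lem:zeros}, these two families have $O(N^{4/3})$ touching pairs. Every other touching pair has both roots in the same arc, so
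\[
g(N)\le g(\lceil N/2\rceil)+g(\lfloor N/2\rfloor)+O(N^{4/3}).
\]
Since $4/3>1$, this gives $g(N)=O(N^{4/3})$.
\end{proof}

To split a family into bundles, we use the theorem of Rok and Walczak \cite{rw} that outerstring graphs are $\chi$-bounded. It provides a function $\phi$ with the following property: if some curves are rooted on a common disk and no $k$ of them pairwise intersect, then they can be partitioned into at most $\phi(k)$ classes of pairwise disjoint curves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=t_{\cC}$. Choose faces $F_1,\dots,F_t$, and for each curve choose one endpoint that is in one of them. Place a small closed disk $D_a$ inside each $F_a$. Extend each curve from its chosen endpoint to the corresponding disk, inside the face, so that the extensions are pairwise disjoint. They can be drawn one at a time: both sides of an extension reach $D_a$, so every component of what remains of $F_a\setminus D_a$ is still adjacent to $D_a$. No common points are created. Let $N_a$ be the number of curves that are now rooted on $D_a$.

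Apply the theorem of Rok and Walczak to the curves rooted on $D_a$, with their tangencies temporarily removed. This partitions them into at most $\phi(k)$ classes such that no two curves of a class cross. Let $\cC_1,\dots,\cC_s$ be all the nonempty classes obtained in this way, and put $n_i=|\cC_i|$. Then $s\le\min\{\phi(k)t,\,n\}$.

The touching pairs inside $\cC_i$ form a planar graph. Indeed, remove the tangencies of $\cC_i$, join each touching pair by a short arc at the place of one of its tangencies, and contract every curve to a point. Hence at most $3n$ touching pairs lie inside classes.

Now remove all tangencies between curves of the same class. Any two classes then form a red--blue family to which Lemma~\ref{lem:key} applies. The pairs of classes rooted on the same disk contribute at most
\[
\phi(k)^2\sum_a O\bigl(N_a^{4/3}\bigr)=O_k\bigl(n^{4/3}\bigr)
\]
touching pairs. Up to a constant factor, the other pairs of classes contribute at most
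\[
\sum_{i<j}\bigl(n_i^{2/3}n_j^{2/3}+n_i+n_j\bigr)
\le\Bigl(\sum_i n_i^{2/3}\Bigr)^2+sn
\le 2s^{2/3}n^{4/3}.
\]
The last step uses $\sum_i n_i^{2/3}\le s^{1/3}n^{2/3}$ and $s\le n$. As $s\le \phi(k)t$, the theorem follows.
\end{proof}

For a red--blue family the theorem of Rok and Walczak is not needed, because the colors already split the curves of each disk into two classes.

\section{Quasi-Monge matrices and their occurrence}\label{sec:matrices}

\subsection{Notations and definitions}

The \emph{sign matrix} of a red--blue family with red curves $r_1,\dots,r_m$ and blue curves $b_1,\dots,b_n$ is given by
\[
\sigma(i,j)=
\begin{cases}
+1 & \text{if $r_i$ and $b_j$ cross,}\\
\phantom{+}0 & \text{if $r_i$ and $b_j$ touch,}\\
-1 & \text{if $r_i$ and $b_j$ are disjoint.}
\end{cases}
\]
In a doubly-grounded family we always number the curves so that their roots appear on the circle in the cyclic order $r_1,\dots,r_m,b_n,\dots,b_1$.

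\begin{defn}[Quasi-Monge matrix]\label{defn:qm}
A matrix $\sigma$ with entries in $\{-1,0,+1\}$ is \emph{quasi-Monge} if there are no indices $i<i'$ and $j<j'$ such that
\begin{equation}\label{eq:pattern}
\sigma(i,j)\le 0\le\sigma(i,j')\qquad\text{and}\qquad\sigma(i',j')\le 0\le\sigma(i',j).
\end{equation}
\end{defn}

A zero can play either role in \eqref{eq:pattern}. This reflects the fact that a touching pair intersects, but can also be made disjoint. Note that a submatrix of a quasi-Monge matrix is quasi-Monge.

\subsection{Finding quasi-Monge matrices in curve configurations}

We first treat curves in a disk. Then we reduce the case of two grounds, which the curves may wind around, to this one.

\begin{lemma}\label{lem:disk}
The sign matrix of a doubly-grounded family is quasi-Monge.
\end{lemma}

\begin{proof}
Suppose that $i<i'$ and $j<j'$ satisfy \eqref{eq:pattern}. The curves $r_i$ and $b_j$ do not cross, and neither do $r_{i'}$ and $b_{j'}$. After removing their tangencies, both pairs are disjoint. The curve $r_i$ still meets $b_{j'}$, and $r_{i'}$ still meets $b_j$.

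Since curves of the same color are disjoint, $r_i\cup b_{j'}$ and $r_{i'}\cup b_j$ are now disjoint sets. The first contains a path joining the roots of $r_i$ and $b_{j'}$. The second contains a path joining the roots of $r_{i'}$ and $b_j$. These roots alternate on the boundary of the disk, so the two paths must meet (see Figure~\ref{fig:disk}). This is a contradiction.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1cm,y=0.9cm]
\draw (0,0) rectangle (6,3);
\draw[thick,red] (0,2.3) node[left,black] {$r_i$} -- (5,0.4);
\draw[thick,red] (0,0.7) node[left,black] {$r_{i'}$} -- (2.4,0.7);
\draw[thick,blue,dashed] (6,2.3) node[right,black] {$b_j$} -- (1,0.4);
\draw[thick,blue,dashed] (6,0.7) node[right,black] {$b_{j'}$} -- (3.6,0.7);
\fill (3,1.16) circle (2pt);
\end{tikzpicture}
\end{center}
\caption{If $r_i$ meets $b_{j'}$ and $r_{i'}$ meets $b_j$, then $r_i$ crosses $b_j$ or $r_{i'}$ crosses $b_{j'}$.}\label{fig:disk}
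\end{figure}

\begin{lemma}\label{lem:annulus}
Let $\cR\cup\cB$ be as in Lemma~\ref{lem:key}, with $D\ne D'$ and with $T\ge 1$ touching pairs. Then there is a quasi-Monge matrix with at most $2m$ rows, $n$ columns and at least $T$ zeros.
\end{lemma}

\begin{proof}
By removing tangencies, we may assume that every touching pair has exactly one common point. The curves lie in the closed annulus between $D$ and $D'$, whose universal cover is the strip $[0,1]\times\mathbb{R}$. Each curve lifts to infinitely many disjoint arcs. The red lifts are pairwise disjoint and have their roots on one side of the strip. The blue lifts are pairwise disjoint and have their roots on the other side.

Denote the lifts by $r_i$ and $b_j$ $(i,j\in\mathbb{Z})$, in increasing order of the heights of their roots. The generating deck transformation takes $r_i$ to $r_{i+m}$ and $b_j$ to $b_{j+n}$. Thus the infinite sign matrix $\sigma$ of the lifts satisfies
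\begin{equation}\label{eq:period}
\sigma(i+m,j+n)=\sigma(i,j).
\end{equation}
Finitely many lifts always form a doubly-grounded family in a large rectangle, so $\sigma$ is quasi-Monge by Lemma~\ref{lem:disk}.

Call the position $(i,j)$ \emph{marked} if $r_i$ meets $b_j$ and their projections to the annulus touch. The projections then have a single common point, which has exactly one preimage on $r_i$ and exactly one on $b_j$. So a marked position satisfies
\begin{equation}\label{eq:marked}
\sigma(i,j)=0,\qquad \sigma(i+qm,j)=\sigma(i,j+qn)=-1\quad\text{for all integers } q\ne0.
\end{equation}
Every touching pair of $\cR\cup\cB$ gives exactly one marked position in the columns $1,\dots,n$. To see that these positions occupy few rows, we use the following claim.

\begin{claim}\label{claim:window}
If $(i,j)$ and $(i,j')$ are both marked, then $|j-j'|<n$.
\end{claim}

\begin{proof}
Assume that $j'\ge j+n$. Equality is excluded by \eqref{eq:marked}, so $j+n<j'$. By \eqref{eq:period} and \eqref{eq:marked},
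\[
\begin{aligned}
\sigma(i,j+n)&=-1, &\qquad \sigma(i,j')&=0,\\
\sigma(i+m,j+n)&=0, & \sigma(i+m,j')&=-1.
\end{aligned}
\]
This is the pattern \eqref{eq:pattern} in the rows $i<i+m$ and the columns $j+n<j'$.
\end{proof}

Fix $i\in\{1,\dots,m\}$. If row $i+qm$ has a marked position in one of the columns $1,\dots,n$, then by periodicity row $i$ has a marked position in one of the columns $1-qn,\dots,n-qn$. By Claim~\ref{claim:window}, this happens for at most two values of $q$. Hence the $T$ marked positions of the columns $1,\dots,n$ lie in at most $2m$ rows. These rows and columns form the required matrix.
\end{proof}

\section{From matrices to pseudo-lines and back}\label{sec:wires}

The next lemma turns the zeros of a quasi-Monge matrix into incidences. We record the shape of the pseudo-lines near the points, because it is needed in Lemma~\ref{lem:realize}. Write $J_i=[i-\frac14,\,i+\frac14]$.

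\begin{lemma}\label{lem:wires}
Let $\sigma$ be an $m\times n$ quasi-Monge matrix. There are piecewise linear functions $f_1,\dots,f_n$ on $[0,m+1]$ whose graphs are pseudo-lines, such that $f_1(0)>\dots>f_n(0)$ and the following hold on every interval $J_i$:
\begin{enumerate}
\item if $\sigma(i,j)=+1$, then $f_j$ is a constant greater than $1$;
\item if $\sigma(i,j)=-1$, then $f_j$ is a constant less than $-1$;
\item if $\sigma(i,j)=0$, then $f_j(x)=a_{ij}(x-i)$, where $|a_{ij}|\le1$.
\end{enumerate}
In particular, the graph of $f_j$ contains the point $(i,0)$ if and only if $\sigma(i,j)=0$.
\end{lemma}

\begin{proof}
Start with any values $f_1(0)>\dots>f_n(0)$, and proceed from left to right. Suppose that the functions are defined up to the right end of $J_{i-1}$ (up to $0$ if $i=1$), and have distinct values there. Define them on $J_i$ as prescribed. Choose the constants and slopes so that the values at the left end of $J_i$ are distinct, and functions with the same $\sigma(i,j)$ keep their previous order there. Interpolate linearly over the gap before $J_i$. After $J_m$, let all functions be constant.

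Call the gap before $J_i$, together with $J_i$, the $i$-th \emph{stage}. In this stage, two graphs meet in only two situations:
\begin{itemize}
\item the function that was lower has the larger entry in row $i$, and the graphs cross once in the gap;
\item both entries are zero, and the graphs cross once at $(i,0)$.
\end{itemize}
In either situation the two functions change order. The one that moves up has a nonnegative entry in row $i$, and the one that moves down has a nonpositive entry.

Let $j<j'$, so that $f_j$ starts above $f_{j'}$. If their graphs first meet in stage $i$, then $\sigma(i,j)\le0\le\sigma(i,j')$. If they next met in a stage $i'>i$, we would have $\sigma(i',j')\le0\le\sigma(i',j)$. This is the pattern \eqref{eq:pattern}, so the graphs meet at most once.
\end{proof}

\begin{lemma}\label{lem:zeros}
An $m\times n$ quasi-Monge matrix has $O(m^{2/3}n^{2/3}+m+n)$ zeros.
\end{lemma}

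\begin{proof}
By Lemma~\ref{lem:wires}, the zeros are the incidences between $m$ points and $n$ pseudo-lines. The Szemer\'edi--Trotter theorem for pseudo-lines \cite{cegsw,szekely} states that the number of such incidences is $O(m^{2/3}n^{2/3}+m+n)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For Theorem~\ref{thm:char} we also need the converse of Lemma~\ref{lem:disk}.

\begin{lemma}\label{lem:realize}
Every quasi-Monge matrix $\sigma$ is the sign matrix of a doubly-grounded family in which each touching pair has exactly one common point.
\end{lemma}

\begin{proof}
Take the functions of Lemma~\ref{lem:wires}, and a rectangle $[0,m+1]\times[-H,H]$ with $H>1$ and $H>|f_j(x)|$ for all $j$ and $x$. We first draw the red curves, and then make the blue ones disjoint.

Let $\varepsilon>0$ be small. Whenever $\sigma(i,j)=0$, replace $f_j$ on $J_i$ by
\[
f_j(x)=a_{ij}(x-i)-\varepsilon a_{ij}^2,
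\]
and adjust the linear pieces outside the intervals $J_i$ accordingly. The order of the functions at the ends of each $J_i$ does not change, so we still have pseudo-lines. By a generic choice of the constants and slopes, we may assume that no three of them pass through a point and that their crossings have distinct $x$-coordinates.

The new piece of $f_j$ is tangent to the parabola $y=(x-i)^2/(4\varepsilon)$ at $x=i+2\varepsilon a_{ij}$. Let $r_i$ consist of the arc of this parabola over $|x-i|\le3\varepsilon$, followed by the vertical segment from the right end of the arc to the top of the rectangle. The curves $r_i$ are pairwise disjoint and contain no crossing of two pseudo-lines. Moreover:
\begin{itemize}
\item if $\sigma(i,j)=-1$, then $r_i$ is strictly above the graph of $f_j$;
\item if $\sigma(i,j)=0$, then $r_i$ is strictly above this graph, except for one tangency;
\item if $\sigma(i,j)=+1$, then $r_i$ crosses this graph.
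\end{itemize}

Initially, let $b_j$ be the graph of $f_j$ over $[0,m+\frac12]$, with its root on the left side of the rectangle. We eliminate the blue crossings from right to left, without changing the functions $f_j$. While a vertical line $x=x_0$ sweeps to the left, we maintain the following property.

\begin{quote}
$(*)$ Each $b_j$ follows the graph of $f_j$ from its root up to the sweep line. The rest of $b_j$ lies in the interior of the rectangle, in the set $\{x>x_0,\ y\le f_j(x)\}$. These remaining parts are pairwise disjoint.
\end{quote}

Suppose that the sweep line reaches a crossing $q$ of $b_j$ and $b_{j'}$, where $j<j'$. To the right of $q$ we have $f_j<f_{j'}$. Let $A$ be the part of $b_j$ from $q$ to its free end. By $(*)$, the set $A\setminus\{q\}$ lies strictly below the graph of $f_{j'}$ and meets no other blue curve.

Replace a short piece of $b_{j'}$ around $q$ by a detour that runs along one side of $A$, turns around its free end, and returns along the other side (see Figure~\ref{fig:detour}). If the detour is close enough to $A$, then apart from its two ends it lies strictly below the graph of $f_{j'}$ and avoids all blue curves. It can also be chosen in general position with respect to the red curves. The crossing $q$ has disappeared, and $(*)$ holds once the sweep line has passed the start of the detour.

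At the end of the sweep, the blue curves are pairwise disjoint. The short pieces that were deleted contain no red points, so all the original crossings and tangencies of red and blue curves survive. The detours of $b_j$ are strictly below the graph of $f_j$, so they miss every $r_i$ with $\sigma(i,j)\le0$. Therefore the sign matrix is $\sigma$, and touching pairs meet exactly once. The red roots are on the top side and the blue roots are on the left side, in the cyclic order $r_1,\dots,r_m,b_n,\dots,b_1$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1cm,y=0.9cm]
\draw[thick] (0,1.6) node[left] {$b_j$} -- (4,0);
\draw[thick,blue] (0,0.4) node[left,black] {$b_{j'}$} -- (4,2);
\fill (1.5,1) circle (2pt) node[above=2pt] {$q$};
\node at (3,0.75) {$A$};
\begin{scope}[xshift=6.5cm]
\draw[thick] (0,1.6) node[left] {$b_j$} -- (4,0);
\draw[thick,blue] (0,0.4) node[left,black] {$b_{j'}$} -- (1.25,0.9) -- (4.05,-0.22) -- (4.25,0.1) -- (1.75,1.1) -- (4,2);
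\end{scope}
\end{tikzpicture}
\end{center}
\caption{Eliminating a blue crossing. In general, $A$ already contains detours.}\label{fig:detour}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:char} and Corollary~\ref{cor}]
By Lemmas~\ref{lem:disk} and~\ref{lem:wires}, the touching graph of a doubly-grounded family is an incidence graph of the stated kind.

Conversely, take points $(x_i,y_i)$ with $x_1<\dots<x_m$, and pseudo-lines $f_1,\dots,f_n$ over an interval containing all the $x_i$, numbered from top to bottom at their left ends. Let $\sigma(i,j)$ be the sign of $f_j(x_i)-y_i$. Suppose that $j<j'$ and $\sigma(i,j)\le0\le\sigma(i,j')$. Then the two pseudo-lines cross at or before $x_i$, so $f_j<f_{j'}$ to the right of $x_i$. Thus no $i'>i$ has $\sigma(i',j')\le0\le\sigma(i',j)$, and $\sigma$ is quasi-Monge. Lemma~\ref{lem:realize} gives a doubly-grounded family whose touching pairs are exactly the incidences.

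The upper bound $O(m^{2/3}n^{2/3}+m+n)$ is Lemma~\ref{lem:zeros}. For the lower bound, take $m$ points and $n$ lines for which the Szemer\'edi--Trotter bound is tight, and rotate them so that no line is vertical and the points have distinct $x$-coordinates. The case $m=n$ gives Corollary~\ref{cor}.
\end{proof}

\end{document}
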